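\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\ave}{ave}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lo}{\underline{\theta}}

\begin{document}

\begin{center}
\Large\bf Sharp Sensitivity Analysis for Average Effects of Treatment Doses in Matched Sets and Strata of Any Size
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sensitivity analysis for an average effect asks how small that effect could be under a stated amount of hidden bias. Zhang and Heng (2024) gave such an analysis for treatment doses in general matched sets under Rosenbaum's model. Their correction for bias can grow exponentially with the size of a set, and their test can lose its level in large strata. For the same model and estimands, we construct a lower confidence limit that is valid in finite samples for every design, from many pairs to a single stratum, given only a bound on second moments. It is computable in $N^{1+o(1)}$ operations for $N$ subjects. It is also asymptotically sharp, so no valid procedure improves on it to first order. Sharpness holds for arbitrary data distributions when set sizes are bounded, and under conditional independence and a weak regularity condition when they are not. For strata of $n$ independent outcomes, we give a formula for the sharp bound with error $O(n^{-1/2}\log n)$. When the outcome distribution has bounded variation in the dose, a confidence limit attains this bound at rate $n^{-1/3}$, and the exponent $1/3$ is optimal.
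\end{abstract}

\section{Introduction: Background and Main Contributions}

Matching and stratification compare subjects who look alike on measured covariates. They do nothing about covariates that were not measured. A matched analysis is therefore usually followed by a sensitivity analysis, which reports what can still be concluded if hidden bias has at most a stated size. For ordinal or continuous treatments, the standard way to state that size is the dose model of \citet{R89}.

Most results for this model concern Fisher's sharp null or matched pairs \citep{R89,GKR98,ZSH24,HCK24}. Average effects are harder, because a hypothesis about an average does not determine the missing potential outcomes. For a binary treatment they were studied by \citet{F20} in pairs and by \citet{F23} in general matched sets. \citet{ZH24}, henceforth ZH, defined a broad class of average effects for doses and extended Fogarty's tests to it. To our knowledge, their Theorem~3 remains the best result for general sets that leaves effect heterogeneity unrestricted. Bounds have also been derived for independently sampled subjects \citep{Y22,DT25,Z25}, but these concern superpopulation estimands.

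The ZH theorem leaves two gaps. First, it bounds the probability of an entire permutation of the doses, so its correction can be exponentially large in the size of a set. Their less conservative Theorem~4 has the same feature and needs an extra condition on the effects. Second, it is asymptotic in the number of sets, and we show that it does not extend to large strata. We close both gaps; Table~\ref{tab} gives a summary.

\begin{itemize}
\item We show that the bias in a set of any size can be bounded by averaging over small subsets of its subjects. This gives finite-sample inference for every design. Subsets of size two give a closed-form correction that stays bounded as the set grows (\textbf{Contribution 1}; Theorem~\ref{thm:valid}).

\item For independent outcomes we derive a formula for the sharp bound in a large set. We also bound the loss from using subsets of size $s$, uniformly in the size of the set (\textbf{Contribution 2}; Theorem~\ref{thm:formula}).

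\item Our main result is a single confidence limit that is valid for every design, computable in almost linear time, and asymptotically sharp however the number and sizes of the sets grow (\textbf{Contribution 3}; Theorem~\ref{thm:main}).

\item We find the best exponent at which a confidence limit can approach the sharp bound in large strata (\textbf{Contribution 4}; Theorem~\ref{thm:rate}).
\end{itemize}

\begin{table}[ht]
\centering
\caption{Sensitivity analyses for average effects with unrestricted heterogeneity. A check mark means that the property is established in the work cited.}\label{tab}
\small
\begin{tabular}{lccccc}
\toprule
& Doses & Beyond pairs & Few large strata & Finite sample & Sharp\\
\midrule
Fogarty (2020) & -- & -- & -- & -- & --\\
Fogarty (2023) & -- & \checkmark & -- & -- & --\\
ZH, Theorem 3 & \checkmark & \checkmark & -- & -- & --\\
This work & \checkmark & \checkmark & \checkmark & \checkmark & \checkmark\\
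\bottomrule
\end{tabular}
\end{table}

Several of our tools come from elsewhere. Statistics whose expectation bounds an effect for every value of a latent variable, computed by linear programming, appear in \citet{PW23}; see also the dual bounds of \citet{JLS23}. Conditioning on pairs of observations to remove nuisance functions is used by \citet{LQ00}. The averaging argument for $U$-statistics is due to \citet{H63}. Our formula pairs weights with quantiles, as do the bounds of \citet{DG23} for a different sensitivity model. Its proof conditions on a summary of low entropy, in the spirit of \citet{RT12} and \citet{CD16}. The lower bound on the rate uses the moment matching method of \citet{LNS99}. All proofs are in Appendix~A.

\section{Review}

\subsection{Neyman-Type Estimands with Treatment Doses}

There are $I$ matched sets or strata, with $n_i\ge2$ subjects in set $i$ and $N=\sum_i n_i$. The subjects in set $i$ share a covariate vector $\bx_i\in\mathbb R^p$. The doses given in the set are $z_{i1}\le\dots\le z_{in_i}$, and we call the index $k$ of $z_{ik}$ a \emph{position}. Doses lie in a bounded interval, which we rescale to $[0,1]$. Subject $j$ has potential outcome $r_{ijk}\in\mathbb R$ at dose $z_{ik}$. The ZH estimands are
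\[
\theta=\frac1N\sum_{i}\sum_{j,k}f_i^{(k)}(z_{ik},r_{ijk}),
\]
where the known function $f_i^{(k)}$ is determined measurably by $(\bx_i,\bz_i,k)$. Examples are the sample average treatment effect, average slopes, contrasts of stochastic interventions, and the thresholded effect, which compares doses above and below a cutoff.

Averaging $f_i^{(k)}$ over tied positions does not change $\theta$, so we assume that tied positions have the same function. Define the \emph{scores} $y_{ijk}=n_if_i^{(k)}(z_{ik},r_{ijk})$. Then
\begin{equation}\label{eq:theta}
\theta=\sum_i\frac{n_i}{N}\theta_i,\qquad \theta_i=\frac1{n_i^2}\sum_{j,k}y_{ijk}.
\end{equation}
Let $\cM=\sum_i(n_i/N)n_i^{-2}\sum_{j,k}y_{ijk}^2$ be the mean square score. We treat lower limits for $\theta$. Upper limits follow by changing the sign of $f$.

\subsection{The Rosenbaum Dose Model and the Existing Sensitivity Analysis}

Let $\sigma_i(k)$ be the subject at position $k$, with ties broken uniformly at random. Each subject has an unmeasured confounder $u_{ij}\in[0,1]$. For a sensitivity parameter $\Gamma=e^\gamma\ge1$, the model says that the permutations $\sigma_i$ are independent, with
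\begin{equation}\label{eq:model}
P(\sigma_i=\sigma)\propto\exp\Big(\gamma\sum_k z_{ik}\,u_{i\sigma(k)}\Big).
\end{equation}
Write $R_{ik}$, $Y_{ik}$ and $U_{ik}$ for the outcome, score and confounder of the subject at position $k$. We observe $R_{ik}$ and $Y_{ik}$; subject labels carry no information. The mean $V_i=n_i^{-1}\sum_kY_{ik}$ is unbiased for $\theta_i$ when $\gamma=0$.

To test $\theta=\theta_0$, ZH studentize a weighted sum of the terms
\begin{equation}\label{eq:ZH}
(V_i-\theta_0)_+-\Lambda_i(V_i-\theta_0)_-,
\end{equation}
where $t_\pm=\max(\pm t,0)$. In their Theorem~3, $\Lambda_i=h_i/l_i$, where $h_i$ and $l_i$ are the largest and smallest probabilities that \eqref{eq:model} can give a permutation. Their Theorem~4 uses the smaller value
\[
\Lambda_i=\exp\Big\{\gamma\Big(\sum_{k>\lceil n_i/2\rceil}z_{ik}-\sum_{k\le\lfloor n_i/2\rfloor}z_{ik}\Big)\Big\}.
\]
For an even number of equally spaced doses from $0$ to $1$, both values are at least $\Gamma^{n_i/4}$.

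\section{Finite-Sample Sensitivity Analysis for Matched Sets and Strata of Any Size}

\subsection{Bounding the bias with small subsets}

We drop the index $i$ when discussing one set. A \emph{configuration} of size $n$ consists of $\bx$, ordered doses $\bz$, confounders $\bu$, arrays $(r_{jk})$ and $(y_{jk})$, and tie flags $e_1,\dots,e_{n-1}\in\{0,1\}$. If $e_k=1$, we require that $z_k=z_{k+1}$ and that columns $k$ and $k+1$ agree in both arrays. Nothing else is required, and in particular $y$ need not be a function of $r$. In an actual set, the flags mark the actual ties.

Under \eqref{eq:model}, a configuration generates the \emph{data} $O=(\bx,\bz,\mathbf e,(R_k,Y_k)_{k\le n})$. A subset $S$ of positions, together with the subjects who occupy them, is again a configuration. Write $O_S$, $V_S$ and $\theta_S$ for its data, its mean observed score and its estimand \eqref{eq:theta}. Let $\sigma^{kl}$ be $\sigma$ with the subjects at positions $k$ and $l$ exchanged.

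\begin{lemma}\label{lem:swap}
In any configuration, for any function $\phi$,
\begin{equation}\label{eq:swap}
E\,\phi(\sigma^{kl})=E\big\{\phi(\sigma)\,e^{-\gamma(z_k-z_l)(U_k-U_l)}\big\},
\end{equation}
and this also holds conditionally on the subjects at the other positions. For any $\varphi\ge0$,
\begin{equation}\label{eq:dom}
\frac1{n^2}\sum_{j,k}\varphi(y_{jk})\le\Gamma\,E\Big\{\frac1n\sum_k\varphi(Y_k)\Big\}.
\end{equation}
For every assignment $\sigma$ and every $2\le s\le n$,
\begin{equation}\label{eq:sub}
V-\theta=\lambda_{n,s}\ave_{|S|=s}(V_S-\theta_S),\qquad \lambda_{n,s}=\frac{s(n-1)}{n(s-1)}\in[1,2).
\end{equation}
\end{lemma}

To handle unbounded outcomes, a superscript $(B)$ indicates that scores are clipped to $[-B,B]$. A bounded function $g$ of the data is a \emph{$B$-allowance of order $s$} if
\[
E\,g(O)\ge EV^{(B)}-\theta^{(B)}\quad\text{in every configuration of size }s.
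\]
Identity \eqref{eq:sub} suggests using it in any set of size $n\ge s$ through
\[
\hat\theta^{(B)}_i(g)=V_i^{(B)}-\lambda_{n,s}\ave_{|S|=s}g(O_{iS}).
\]
Given $b\ge2$ and allowances $g=(g_2,\dots,g_b)$ of orders $2,\dots,b$, put $s_i=\min(n_i,b)$ and $\hat\theta^{(B)}(g)=\sum_i(n_i/N)\hat\theta_i^{(B)}(g_{s_i})$. We omit the superscript when the scores already lie in $[-B,B]$.

\begin{theorem}\label{thm:valid}
Suppose that, for fixed covariates and doses, each $V^{(B)}-g_s$ ranges over an interval of length at most $2H$. Then for every design, all potential outcomes and every $\bu$, we have $E\hat\theta_i^{(B)}(g_{s_i})\le\theta_i^{(B)}$ and
\[
P\big\{\hat\theta^{(B)}(g)-\theta^{(B)}\ge t\big\}\le\exp\{-Nt^2/(16bH^2)\}\qquad(t\ge0).
\]
\end{theorem}

The bound involves the design only through $N$. It applies to a single stratum.

\begin{example}[A closed form]\label{ex:two}
Suppose the scores lie in $[-B,B]$. Let $\Gamma_{kl}=e^{\gamma|z_k-z_l|}$, and let $c$ be a constant or a bounded function of $(\bx,z_k,z_l)$. In a configuration of size two, \eqref{eq:swap} gives
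\[
4(EV-\theta)=E\big[(Y_1+Y_2-c)\{1-e^{-\gamma(z_1-z_2)(U_1-U_2)}\}\big].
\]
Bounding the exponential between $\Gamma_{12}^{-1}$ and $\Gamma_{12}$ gives an allowance of order two. The resulting statistic for a set of size $n$ is
\begin{equation}\label{eq:closed}
V-\frac1{n^2}\sum_{k<l}\big\{(1-\Gamma_{kl}^{-1})(Y_k+Y_l-c)_++(\Gamma_{kl}-1)(Y_k+Y_l-c)_-\big\}.
\end{equation}
Average it over sets with weights $n_i/N$ and subtract $\Gamma B\{32\log(1/\alpha)/N\}^{1/2}$. By Theorem~\ref{thm:valid}, the result is a lower limit with coverage at least $1-\alpha$. For pairs and $c=2\theta_0$, \eqref{eq:closed} is $\theta_0$ plus the ZH statistic.
\end{example}

\subsection{Choosing the allowances by linear programming}\label{sec:LP}

Let $b=b_N=\max\{2,\lfloor(\log N)^{1/3}\rfloor\}$. For real $t$, let $[t]$ be $t$ clipped to $[-b,b]$ and rounded down to a multiple of $b^{-4}$. Round data and configurations coordinatewise, keeping the flags. A rounded configuration is still a configuration. Let $D$ be the number of rounded data values of sizes $2,\dots,b$.

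Consider functions $h=(h_2,\dots,h_b)$ on rounded data, and solve the linear program
\begin{equation}\label{eq:LP}
\begin{aligned}
&\text{maximize}&&\hat\theta^{(b)}(h\circ[\,\cdot\,])\\
&\text{subject to}&&|h_s|\le b^2\ \text{ and }\ E\,h_s(O)\ge EV-\theta\\
&&&\text{in every rounded configuration of size $s$, for $2\le s\le b$.}
\end{aligned}
\end{equation}
It is feasible, since $h\equiv2b$ satisfies the constraints. It suffices to meet the optimum and the expectation constraints to within $1/b$. Round the solution up to multiples of $1/b$, add $(8\gamma+2)/b$, and call the resulting function of the rounded data $\hat g$. Our lower confidence limit is
\begin{equation}\label{eq:L}
L_N=\hat\theta^{(b)}(\hat g)-8b^{5/2}\Big\{\frac{D\log(2b^3+1)+\log(1/\alpha)}{N}\Big\}^{1/2}-b^{-1/2}.
\end{equation}
The second term pays for sampling error and for the choice of $\hat g$. The third pays for clipping.

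\section{Sharp Sensitivity Analysis for Neyman-Type Weak Nulls}

\subsection{The sharp bound and a formula for it}

Let $P$ be a law for the data of one set of size $n$. A \emph{population} is a random set of $n$ subjects, with covariates, doses, potential outcomes and confounders. It is \emph{compatible} with $P$ if its data have law $P$ when doses are assigned by \eqref{eq:model}. Write $\tilde\theta$ for its estimand. The \emph{sharp bound} is
\[
\lo(P)=\inf\{E\tilde\theta:\text{ the population is compatible with }P\}.
\]
Define $\lo^{(B)}(P)$ in the same way from $\tilde\theta^{(B)}$. Allowances of full order lose nothing.

\begin{lemma}\label{lem:dual}
If $P$ has a compatible population, then $\lo^{(B)}(P)=\sup_gE_P(V^{(B)}-g)$. The supremum is over $B$-allowances of order $n$ that extend continuously to data whose covariates, outcomes and scores lie in $[-\infty,\infty]$.
\end{lemma}

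This is of little use in a large set, where we cannot learn the joint law of $n$ outcomes. There we use a formula. For a probability measure $\beta$ on $[0,1]$, let
\[
\beta_z(du)=\frac{e^{\gamma zu}\beta(du)}{\int e^{\gamma zv}\beta(dv)},\qquad
w_k(u)=\frac1n\sum_{l}\frac{d\beta_{z_l}}{d\beta_{z_k}}(u).
\]
Think of $\beta_z$ as the law of the confounder among subjects given dose $z$. Then $w_k$ reweights the subjects at dose $z_k$ to the whole set. Let $H_{k,\beta}$ be the distribution function of $w_k(U)$ when $U\sim\beta_{z_k}$. For distributions $\bF=(F_1,\dots,F_n)$ on $[-1,1]$, define
\begin{equation}\label{eq:K}
K(\bz,\bF)=\inf_\beta\ \frac1n\sum_k\int_0^1F_k^{-1}(t)\,H_{k,\beta}^{-1}(1-t)\,dt.
\end{equation}
Thus the largest weights go to the smallest scores, and one measure $\beta$ must serve all doses.

To estimate $K$, let $\ell=\lceil n^{2/3}\rceil$ and split the positions into consecutive \emph{runs} with lengths between $\ell$ and $2\ell$. Let $\hat F_k$ be the empirical law of the scores in the run containing $k$, and put $\hat K=K(\bz,\hat\bF)$.

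With $W$ the Wasserstein-1 distance, call $\sum_{k<n}W(F_k,F_{k+1})$ the \emph{variation} of $\bF$. We measure the regularity of $\bF$ by
\[
\rho_t(\bF)=\inf_{\bF'}\Big\{\frac1n\sum_kW(F_k,F_k')+t\sum_{k<n}W(F'_k,F'_{k+1})\Big\}.
\]
Whenever we say that outcomes are independent, we also require equal laws at tied positions. The constants $C$ and $C_0$ depend only on $\gamma$.

\begin{theorem}\label{thm:formula}
Suppose the scores lie in $[-1,1]$.
\begin{enumerate}
\item[(a)] If under $P$ the covariates and doses are fixed and the outcomes are independent, with $Y_k\sim F_k$, then
\[
K(\bz,\bF)-Cn^{-1/2}\log n\le\lo(P)\le K(\bz,\bF).
\]
\item[(b)] Every configuration of size $n$ satisfies $E(\hat K-\theta)_+\le C_0n^{-1/3}$. Hence $g_s^*=V-\hat K+C_0s^{-1/3}$, computed from data of size $s$ with clipped scores, is a $1$-allowance of order $s$.
\item[(c)] Suppose that under $P$ the outcomes are independent given a variable $\xi$ that determines $(\bx,\bz)$, and let $\bF$ be the conditional laws of the scores. Then for all $2\le s\le n$,
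\[
0\le\lo(P)-E_P\,\hat\theta(g_s^*)\le C\big\{s^{-1/3}+E\rho_{s^{-1/3}}(\bF)\big\}.
\]
\end{enumerate}
\end{theorem}

Part (a) needs no regularity of $\bF$. Part (c) says that subsets of a fixed size recover nearly all of the sharp bound, however large the set is.

\subsection{One confidence limit attains the sharp bound}

Consider any sequence of designs with $N\to\infty$. The following condition is used only for sharpness. It plays no part in validity.

\begin{condition}\label{cond}
(i) For each $n$ there is a law $P_n$ that has a compatible population, and $m_2=\sup_nE_{P_n}(n^{-1}\sum_kY_k^2)<\infty$. The sets are independent, and set $i$ has law $P_{n_i}$.

(ii) Either the set sizes are bounded, or the following holds. For all large $n$, the outcomes under $P_n$ are independent given a variable $\xi$ that determines $(\bx,\bz)$, and the conditional laws of the scores satisfy $\lim_{t\downarrow0}\limsup_{n}E\rho_t(\bF)=0$.
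\end{condition}

With bounded sizes, the doses and outcomes within a set may have any joint law that the model allows. In large sets, $\xi$ may include unobserved stratum effects. The requirement on $\rho_t$ holds if the variation of $\bF$ is bounded by a constant $A$, since then $\rho_t\le At$. This covers bounded scores whose laws are monotone in the dose, or uniformly Lipschitz apart from boundedly many jumps. Put $\lo_N=\sum_i(n_i/N)\lo(P_{n_i})$.

\begin{theorem}\label{thm:main}
Fix $\gamma\ge0$, the covariate dimension $p$, and $\alpha\in(0,1)$. The limit $L_N$ in \eqref{eq:L} has the following properties.
\begin{enumerate}
\item[(a)] For every design, all potential outcomes with $\cM\le b_N^{1/2}$, and every $\bu$,
\[
P(L_N\le\theta)\ge1-\alpha.
\]
This covers every $N$ if the scores lie in $[-1,1]$, and all large $N$ if $\cM$ is bounded.
\item[(b)] It can be computed in $N^{1+o(1)}$ operations.
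\item[(c)] Under Condition~\ref{cond}, $EL_N-\lo_N\to0$. Moreover, there are compatible populations whose overall estimands $\tilde\theta_N$ satisfy $E|L_N-\tilde\theta_N|\to0$. Consequently, if $L'_N$ is any lower limit with asymptotic coverage at least $1-\alpha$, uniformly over populations with bounded $\cM$, then
\[
\limsup_N P(L'_N>L_N+\epsilon)\le\alpha\qquad\text{for every }\epsilon>0.
\]
If also $\max_in_i/N\to0$, then $L_N-\lo_N\to0$ in probability.
\end{enumerate}
\end{theorem}

So a valid competitor can exceed $L_N$ by a fixed amount only as often as it is allowed to be wrong. The theorem includes the comparison with ZH. Their Theorem~3 statistic for one set is at most $(V-\theta_0)/\{n!\,P(\sigma)\}$, which has mean $\theta-\theta_0$. Its expectation under $P$ is therefore at most $\lo(P)-\theta_0$.

\begin{remark}
Some restriction on large sets is necessary in (c). Take one stratum with distinct doses, and let $P$ be a point mass. A compatible population has the same $V$ under every assignment, so $\lo(P)=V$. A limit that was sharp along every sequence of such laws would equal $V+o_P(1)$, uniformly over binary outcomes. For $\gamma>0$ it could not be valid. Indeed, take the stratum in Proposition~\ref{prop}(b) below and separate its doses by moving each by at most $n^{-2}$. Then $V$ exceeds $\theta$ by a constant with probability tending to one.
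\end{remark}

\subsection{The optimal rate in large strata}

When strata are large, $\hat K$ can be used directly. Here each set may have its own law $P^{(i)}$, and $\lo_N=\sum_i(n_i/N)\lo(P^{(i)})$.

\begin{theorem}\label{thm:rate}
Suppose the scores lie in $[-1,1]$.
\begin{enumerate}
\item[(a)] The limit $L^\circ=\sum_i(n_i/N)\hat K_i-\alpha^{-1}C_0(I/N)^{1/3}$ has coverage at least $1-\alpha$ for every design, all potential outcomes and every $\bu$. If the doses are fixed, the outcomes are independent, and the score laws have variation at most $A$ in each set, then
\[
E|L^\circ-\lo_N|\le C(A+\alpha^{-1})(I/N)^{1/3}.
\]
\item[(b)] Let $\gamma>0$, $a>1/3$ and $\kappa\ge0$. Along a sequence $n\to\infty$, and for any $I\le n^\kappa$, there are designs with $I$ sets of size $n$ that have the following property. If the estimand is half the thresholded effect on a binary outcome, then every lower limit $L$ with coverage at least $1-\alpha$ satisfies
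\[
\sup P(L\le\lo_N-n^{-a})\ge1-\alpha-o(1),
\]
where the supremum is over the laws in (a) with $A=3$.
\end{enumerate}
\end{theorem}

\section{Comparisons with the Existing Tests}

We compare procedures analytically. Both ZH tests are taken with their intercept-only variance estimator.

\begin{prop}\label{prop}
Let $\gamma>0$.
\begin{enumerate}
\item[(a)] Suppose all sets have the same $n$ doses and $y_{jk}=a_kr_{jk}$, where $\sum_ka_k=0$ and $\bar a=n^{-1}\sum_k(a_k)_->0$. Let the outcomes be independent Bernoulli$(q)$ variables, with no effect and no hidden bias. As $I\to\infty$, a test based on \eqref{eq:ZH} rejects the values $\theta_0<-t_q$ and accepts the values $\theta_0>-t_q$, with probability tending to one. Here
\[
t_q\sim(\Lambda-1)\bar aq\quad(q\to0).
\]
In contrast, \eqref{eq:closed} with $c=0$ has mean at least $-(\Gamma-\Gamma^{-1})\bar aq$. Hence $\lo(P)\ge-(\Gamma-\Gamma^{-1})\bar aq$.
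\item[(b)] Suppose each set has even size $n$, with half its doses equal to $0$ and half equal to $1$. Let half its subjects have confounder $1$ and outcome $1$ at both doses, and let the rest have confounder $0$ and outcome $0$. If $I\to\infty$ and $n/\log I\to\infty$, both ZH tests reject the true hypothesis of zero average effect with probability tending to one.
\end{enumerate}
\end{prop}

For an even number of equally spaced doses, part (a) shows that the ZH correction can exceed the sharp one by a factor of $(\Gamma^{n/4}-1)/(\Gamma-\Gamma^{-1})$ or more. The gain is already visible in small sets. Take five equally spaced doses, the average slope, $\Gamma=2$ and $q\to0$. The less conservative ZH test has $t_q\approx1.83\,\bar aq$, while the mean correction in \eqref{eq:closed} is about $0.65\,\bar aq$. We do not claim that \eqref{eq:closed} is the better statistic for every law. That guarantee belongs to $L_N$, in the limit.

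Part (b) does not contradict ZH, whose theorems assume regularity conditions. It shows that those conditions must exclude such strata, even for binary outcomes.

\section{Discussion}

Theorem~\ref{thm:main} settles the first-order question for average effects in Rosenbaum's dose model: one valid limit attains the sharp bound in matched and stratified designs alike. The reason is that hidden bias acts through exchanges of two doses, so small subsets reveal nearly all that a large stratum can reveal.

The results have limits. The constants in \eqref{eq:L} are large and $b_N$ grows very slowly, so $L_N$ shows what is attainable and is not meant for routine use. At realistic sample sizes one would use \eqref{eq:closed}, or another allowance of small order, with Theorem~\ref{thm:valid}. Sharpness is a first-order property, and we do not claim that coverage is exactly $1-\alpha$. Finally, the infimum in \eqref{eq:K} is not a convex problem in general. We do not know whether the rate in Theorem~\ref{thm:rate} can be reached in polynomial time.

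\appendix
\section{Proofs}

Throughout, $C$ denotes a constant that depends only on $\gamma$ and may change from line to line.

\subsection{Proofs of Lemma~\ref{lem:swap} and Theorem~\ref{thm:valid}}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
By \eqref{eq:model}, $P(\sigma^{kl})/P(\sigma)=e^{-\gamma(z_k-z_l)(U_k-U_l)}$, which gives \eqref{eq:swap}. The ratio is at most $\Gamma$, so $E\varphi(y_{\sigma(l)k})\le\Gamma E\varphi(Y_k)$. Summing over $k$ and $l$ gives \eqref{eq:dom}.

Put $\Delta_{kl}=Y_k+Y_l-y_{\sigma(l)k}-y_{\sigma(k)l}$. For every $S$ of size $s$, including the whole set, $V_S-\theta_S=s^{-2}\sum_{k<l;\,k,l\in S}\Delta_{kl}$. Each pair lies in a fraction $s(s-1)/\{n(n-1)\}$ of these subsets, which gives \eqref{eq:sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Work with clipped scores in one set, and let $X_S=V_S-\theta_S-g_s(O_S)$. By \eqref{eq:sub}, $\hat\theta_i-\theta_i=\lambda_{n,s}\ave_SX_S$.

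Let $q=\lfloor n/s\rfloor\ge n/(2s)$, and take disjoint subsets $S_1,\dots,S_q$ of size $s$. Condition on the set of subjects in each $S_r$ and on the assignment outside them. The weight in \eqref{eq:model} factorizes, so the assignments within the $S_r$ are independent and each follows \eqref{eq:model}. Each $\theta_{S_r}$ is now fixed. Hence the $X_{S_r}$ are conditionally independent, have nonpositive means, and have ranges of length at most $2H$. This proves the claim about expectations.

The average of $X_S$ over all $S$ equals the average of $q^{-1}\sum_rX_{S_r}$ over all such disjoint families. Jensen's inequality and Hoeffding's lemma give, for $v\ge0$,
\[
E\exp\{vn(\hat\theta_i-\theta_i)\}\le\exp\{v^2n^2\lambda_{n,s}^2H^2/(2q)\}\le\exp(4v^2nbH^2).
\]
Multiply over the independent sets and apply Markov's inequality with $v=t/(8bH^2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dual}}

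Allow the entries of $\bx$, $r$ and $y$ to lie in $[-\infty,\infty]$. The configurations $\omega$ of size $n$ then form a compact metric space, as do the data. The bias $\delta(\omega)=E_\omega V^{(B)}-\theta^{(B)}(\omega)$ is continuous. So is $E_\omega g$ for continuous $g$.

Probability measures $\mu$ on configurations form a weakly compact convex set. The minimax theorem of \citet{S58}, applied to a function that is affine and continuous in each argument, gives
\[
\inf_g\max_\mu\Big\{E_Pg+\int(\delta-E_\omega g)\,d\mu\Big\}=\max_\mu\inf_g\Big\{E_Pg+\int(\delta-E_\omega g)\,d\mu\Big\},
\]
where $g$ ranges over continuous functions. Adding $\max_\omega(\delta-E_\omega g)$ to $g$ makes it an allowance, so the left side is the infimum of $E_Pg$ over continuous allowances. On the right, the inner infimum is $-\infty$ unless $\mu$ generates data with law $P$.

Suppose that it does. Every assignment has positive probability, and every entry of the arrays is observed under some assignment. Thus, almost surely under $\mu$, all entries are finite, the flags are the true ties, and the scores are the prescribed functions of the outcomes. So $\mu$ is a compatible population. The right side is therefore $E_PV^{(B)}-\lo^{(B)}(P)$. \qed

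\subsection{Proof of Theorem~\ref{thm:formula}}

\paragraph{Preliminaries.}
Let $J_k(\beta)$ be the integral in \eqref{eq:K}. By the rearrangement inequality, it is the minimum of $E\{Yw_k(U)\}$ over couplings $\pi_k$ of $U\sim\beta_{z_k}$ and $Y\sim F_k$. Since $w_k(U)$ is nonnegative with mean one, $|J_k|\le1$. Direct integration gives
\[
w_k(u)=\frac1n\sum_l\int e^{-\gamma(z_k-z_l)(u-u')}\,\beta_{z_l}(du').
\]
For a law $\pi$ of $(z,u,y)$ on $[0,1]^2\times[-1,1]$, define
\[
G(\pi)=\iint y\,e^{-\gamma(z-z')(u-u')}\,d\pi(z,u,y)\,d\pi(z',u',y').
\]
Then $K(\bz,\bF)$ is the infimum of $G(n^{-1}\sum_k\delta_{z_k}\otimes\pi_k)$ over $\beta$ and these couplings.

The integrand of $G$ is smooth, so $G$ is $C$-Lipschitz for $W$, where we use the $\ell_1$ metric on products. Also $W(\beta_z,\beta'_{z'})\le C\{W(\beta,\beta')+|z-z'|\}$, because $\int\phi\,d\beta_z$ is a ratio of integrals of Lipschitz functions with denominator at least one. By gluing, one marginal of a coupling can be replaced by another at a cost equal to their $W$-distance. It follows that $J_k$ is $C$-Lipschitz in $\beta$ and that
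\begin{equation}\label{eq:lip}
|K(\bz,\bF)-K(\bz',\bF')|\le\frac Cn\sum_k\{|z_k-z'_k|+W(F_k,F'_k)\}.
\end{equation}
We also use the following form of \eqref{eq:swap}:
\begin{equation}\label{eq:sym}
P(\sigma)\,e^{\gamma(z_k-z_l)U_l}\ \text{ is unchanged when $\sigma$ is replaced by $\sigma^{kl}$.}
\end{equation}

\paragraph{Upper bound in (a).}
Fix $\beta$. Extend each optimal coupling $\pi_k$ to a law of $(U,R_k)$, using the same law at tied positions. Independently for each position $k$, create a subject as follows. Draw its confounder from $\beta_{z_k}$. Then, for each distinct dose $z_l$, draw its potential outcome from the conditional law of $R_l$ given that confounder under $\pi_l$. This is well defined because all the $\beta_z$ have the same null sets.

The confounder and potential outcomes of the $k$th subject have a law proportional to $e^{\gamma z_ku}$ times a measure that does not depend on $k$. Label the subjects by a uniform random permutation. Given the labelled subjects, the assignment then follows \eqref{eq:model}. The observed outcomes are independent with the required laws, so this population is compatible with $P$. Its estimand is an average of $n$ independent variables in $[-1,1]$, and
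\begin{equation}\label{eq:constr}
E\tilde\theta=\frac1{n^2}\sum_{k,l}E_{\pi_k}\Big\{Y\frac{d\beta_{z_l}}{d\beta_{z_k}}(U)\Big\}=\frac1n\sum_kJ_k(\beta),\qquad\operatorname{var}\tilde\theta\le\frac1n.
\end{equation}
Hence $\lo(P)\le K$.

In the setting of (c), apply this construction given $\xi$. Use quantile couplings and the first nearly optimal $\beta$ in a countable dense list; both are measurable in $\xi$. This gives $\lo(P)\le EK(\bz,\bF)$.

\paragraph{Lower bound in (a).}
Take any compatible population. Its scores lie in $[-1,1]$ almost surely. Call $\tau=(u,y_1,\dots,y_n)$ the type of a subject, and let $\tau_k$ be the type at position $k$. Define
\begin{equation}\label{eq:m}
\hat\mu=\frac1n\sum_le^{-\gamma z_lU_l}\delta_{\tau_l},\qquad
m(z)=\int e^{\gamma zu}d\hat\mu=\frac1n\sum_le^{\gamma(z-z_l)U_l}\in[\Gamma^{-1},\Gamma].
\end{equation}
Let $T=\lceil\log n\rceil$ and $a_t=\int u^td\hat\mu\in[0,1]$. Draw $\zeta$ uniformly from $[0,1]^T$, independently of everything else, and set
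\[
\Xi=\big(\zeta,\ (\lfloor\sqrt n\,a_t+\zeta_t\rfloor)_{0\le t<T}\big).
\]
Exchanging two subjects moves each $a_t$ by at most $2/n$. It therefore changes $\Xi$ with probability at most $2T/\sqrt n$ over $\zeta$.

Put $\mu^\Xi=E(\hat\mu\mid\Xi)$, $m^\Xi(z)=E\{m(z)\mid\Xi\}$ and $\mu_z^\Xi=e^{\gamma zu}\mu^\Xi/m^\Xi(z)$. Since $m(z)=\sum_t(\gamma z)^ta_t/t!$ and $\sum_{t\ge T}\gamma^t/t!\le Ce^{-T}$, we have $|m-m^\Xi|\le C/\sqrt n$.

For any measurable $\phi$ with $|\phi|\le1$, \eqref{eq:sym} gives
\[
E\{e^{\gamma(z_k-z_l)U_l}\phi(\Xi,\tau_k)\}=E\{e^{\gamma(z_k-z_l)U_l}\phi(\Xi,\tau_l)\}+O(T/\sqrt n).
\]
Averaging over $l$ yields
\[
E\{m(z_k)\phi(\Xi,\tau_k)\}=E\Big\{m^\Xi(z_k)\int\phi(\Xi,\tau)\,d\mu^\Xi_{z_k}\Big\}+O(T/\sqrt n).
\]
Replace $m$ by $m^\Xi$ on the left, and apply the result to $\phi/\{\Gamma m^\Xi(z_k)\}$. Writing $\mathcal L$ for a law and $\|\cdot\|$ for total variation, we obtain
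\begin{equation}\label{eq:tv1}
E\|\mathcal L(\tau_k\mid\Xi)-\mu^\Xi_{z_k}\|\le CT/\sqrt n.
\end{equation}

The $Y_k$ are independent of each other and of $\zeta$. Given $\zeta$, the variable $\Xi$ takes at most $(\sqrt n+2)^T$ values. Their mutual informations therefore satisfy
\[
\sum_k\mathcal I(Y_k;\Xi)\le\mathcal I(Y_1,\dots,Y_n;\Xi)\le T\log(\sqrt n+2).
\]
Let $F_k^\Xi$ be the law of $y_k$ under $\mu^\Xi_{z_k}$. Pinsker's inequality, Jensen's inequality and \eqref{eq:tv1} give
\begin{equation}\label{eq:tv2}
\frac1n\sum_kE\|F_k^\Xi-F_k\|\le Cn^{-1/2}\log n.
\end{equation}
Finally, let $\beta$ be the normalized $u$-marginal of $\mu^\Xi$, with corresponding weights $w_k$. By \eqref{eq:tv1},
\begin{align*}
E\tilde\theta=\frac1{n^2}\sum_{k,l}E\,y_k(\tau_l)
&=E\Big\{\frac1n\sum_k\int y_kw_k(u)\,d\mu^\Xi_{z_k}\Big\}+O(T/\sqrt n)\\
&\ge EK(\bz,\bF^\Xi)-CT/\sqrt n.
\end{align*}
Now apply \eqref{eq:lip} and \eqref{eq:tv2}.

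\paragraph{Part (b).}
Call $X_{kl}$ \emph{centered} if it depends only on $\sigma(k)$ and $\sigma(l)$ and has mean zero given the subjects at the other positions. Centered variables on disjoint pairs of positions are uncorrelated. For a set $\cR$ of positions, each pair $(k,l)$ meets at most $4n$ pairs in $\cR\times\{1,\dots,n\}$. Hence
\begin{equation}\label{eq:var}
E\Big(\frac1{n|\cR|}\sum_{k\in\cR}\sum_lX_{kl}\Big)^2\le\frac{4\max|X_{kl}|^2}{|\cR|}.
\end{equation}
Let $\hat\pi$ be the empirical law of $(z_k,U_k,Y_k)$. By \eqref{eq:swap}, the variables $Y_ke^{-\gamma(z_k-z_l)(U_k-U_l)}-y_{\sigma(l)k}$ are centered. Their average is $G(\hat\pi)-\theta$, so
\begin{equation}\label{eq:G}
E|G(\hat\pi)-\theta|\le Cn^{-1/2}.
\end{equation}

Let $\hat\beta$ be the normalized $u$-marginal of $\hat\mu$ in \eqref{eq:m}. For a run $\cR$, let $\hat H_\cR$ be the empirical law of its confounders and $d_\cR$ the range of its doses. By \eqref{eq:sym}, the variables
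\[
X_{kl}=e^{\gamma(z_k-z_l)U_l}\big(\mathbf 1\{U_k\le t\}-\mathbf 1\{U_l\le t\}\big)
\]
are centered. Their average over $l$ is $m(z_k)\big(\mathbf 1\{U_k\le t\}-\hat\beta_{z_k}[0,t]\big)$. Both $m(z)$ and $\hat\beta_z[0,t]$ are $C$-Lipschitz in $z$, and $m\ge\Gamma^{-1}$. So \eqref{eq:var} gives, for each $k\in\cR$,
\[
E\big|\hat H_\cR[0,t]-\hat\beta_{z_k}[0,t]\big|\le C(\ell^{-1/2}+d_\cR).
\]
Integrating over $t$ gives the same bound for $EW(\hat H_\cR,\hat\beta_{z_k})$.

For $k\in\cR$, take the empirical law of $(U_l,Y_l)_{l\in\cR}$ and replace its first marginal by $\hat\beta_{z_k}$ by gluing. This gives a coupling $\pi_k$ of $\hat\beta_{z_k}$ and $\hat F_k$. Put $\pi=n^{-1}\sum_k\delta_{z_k}\otimes\pi_k$. Then $\hat K\le G(\pi)$ and
\[
W(\pi,\hat\pi)\le\frac1n\sum_\cR\sum_{k\in\cR}\{d_\cR+W(\hat H_\cR,\hat\beta_{z_k})\}.
\]
Since $\sum_\cR d_\cR\le1$, the right side has expectation at most $C(\ell^{-1/2}+\ell/n)\le Cn^{-1/3}$. With \eqref{eq:G} and the Lipschitz property of $G$, this proves (b).

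\paragraph{Part (c).}
The first inequality follows from (b) and Theorem~\ref{thm:valid}. For the second, condition on $\xi$.

Let $\bar F_k$ be the average of the $F_l$ over the run containing $k$. By independence, $\hat F_k(t)$ has mean $\bar F_k(t)$ and variance at most $1/(4\ell)$, so $EW(\hat F_k,\bar F_k)\le\ell^{-1/2}$. For any $\bF'$, convexity and the triangle inequality give
\[
\frac1n\sum_kW(\bar F_k,F_k)\le\frac2n\sum_kW(F_k,F'_k)+\frac{2\ell}n\sum_{k<n}W(F'_k,F'_{k+1}).
\]
By \eqref{eq:lip},
\begin{equation}\label{eq:plug}
E|\hat K-K(\bz,\bF)|\le C\{n^{-1/3}+\rho_{n^{-1/3}}(\bF)\}.
\end{equation}

Now let $S$ be a uniform random subset of size $s$. Restricting $\bF'$ to $S$ cannot increase its variation, so $E_S\,\rho_t(\bF_S)\le\rho_t(\bF)$. Let $\nu$ and $\nu_S$ be the empirical laws of the doses in the whole set and in $S$. Then $E_SW(\nu_S,\nu)\le s^{-1/2}$. The ratio $d\beta_z/d\beta_{z_k}$ is $C$-Lipschitz in $z$. Hence the weights computed within $S$ differ from $w_k$ by at most $CW(\nu_S,\nu)$, and
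\[
K(\bz_S,\bF_S)\ge\inf_\beta\frac1s\sum_{k\in S}J_k(\beta)-CW(\nu_S,\nu).
\]

Every $\beta$ is within $2/d$ in $W$ of a uniform law on $d$ points, not necessarily distinct, from $\{1/d,\dots,1\}$. There are at most $4^d$ such laws. Hoeffding's exponential moment bound also holds for sampling without replacement \citep[Theorem~4]{H63}. Therefore
\[
E_S\sup_\beta\Big|\frac1s\sum_{k\in S}J_k(\beta)-\frac1n\sum_kJ_k(\beta)\Big|\le C\{d^{-1}+(d/s)^{1/2}\}.
\]
Taking $d=\lceil s^{1/3}\rceil$ gives $E_SK(\bz_S,\bF_S)\ge K(\bz,\bF)-Cs^{-1/3}$.

Finally, with $\lambda=\lambda_{n,s}$,
\[
\hat\theta(g_s^*)=(1-\lambda)V+\lambda\ave_S\hat K_S-\lambda C_0s^{-1/3},\qquad 0\le\lambda-1\le\frac1{s-1}.
\]
Apply \eqref{eq:plug} to each $S$, average over $\xi$, and use $\lo(P)\le EK(\bz,\bF)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Part (a).}
Let $|h_s|\le b^2$, and suppose $h$ meets the expectation constraints of \eqref{eq:LP} to within $1/b$. Compare a configuration $\omega$ of size $s\le b$ with $[\omega]$. Under any given assignment, the data of $[\omega]$ are the rounded data of $\omega$. Rounding changes each of $V^{(b)}$ and $\theta^{(b)}$ by at most $b^{-4}$. It lowers the exponent in \eqref{eq:model} by an amount between $0$ and $2\gamma b^{-3}$, so
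\[
\sum_\sigma|P_\omega(\sigma)-P_{[\omega]}(\sigma)|\le4\gamma b^{-3}.
\]
Since $|V^{(b)}-h_s|\le2b^2$, we get
\[
E_\omega V^{(b)}-\theta^{(b)}(\omega)-E_\omega h_s([O])\le b^{-1}+2b^{-4}+8\gamma/b\le(8\gamma+2)/b.
\]
Rounding $h$ up preserves the constraints. Thus $\hat g$ lies in a fixed family of at most $(2b^3+1)^D$ sequences of $b$-allowances, each with $H=2b^2$. Theorem~\ref{thm:valid} and a union bound give, for all potential outcomes and confounders,
\begin{equation}\label{eq:union}
P\{\hat\theta^{(b)}(\hat g)-\theta^{(b)}\ge t\}\le(2b^3+1)^D\exp\{-Nt^2/(64b^5)\}.
\end{equation}
Also $|\theta-\theta^{(b)}|\le\cM/b\le b^{-1/2}$. This proves (a).

\paragraph{Part (b).}
The program has $D=\exp\{O(b\log b)\}$ variables and $\exp\{O(b^2\log b)\}$ constraints. Each constraint is a sum over at most $b!$ assignments. All these numbers are $N^{o(1)}$. Computing the coefficients to $O(\log N)$ bits gives the required tolerance, so a polynomial-time linear programming algorithm takes $N^{o(1)}$ operations.

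The objective requires, for each set, the number of subsets with each rounded data value. Sort the positions and scan them in order. For every rounded value of size at most $b$, keep the number of subsets of the positions seen so far that give this value, split by whether their last position lies in the current group of ties. Each new position costs $N^{o(1)}$ operations.

\paragraph{Part (c).}
Fix $\epsilon>0$, and choose an integer $B$ with $(3+3\Gamma)m_2/B\le\epsilon$. Since $(|y|-B)_+\le y^2/B$, \eqref{eq:dom} gives
\begin{equation}\label{eq:clip}
|\lo^{(B)}(P_n)-\lo(P_n)|\le\Gamma m_2/B.
\end{equation}

We first choose $B$-allowances $g_2,g_3,\dots$ that do not depend on $N$. For $s\ge s_0$, let $g_s$ be $B$ times $g_s^*$ evaluated at the scores $Y^{(B)}/B$. If the set sizes are bounded, take $s_0$ larger than all of them. Otherwise, note that clipping does not increase $\rho_t$ and that $\rho_t$ is nondecreasing in $t$. So Theorem~\ref{thm:formula}(c) and Condition~\ref{cond}(ii) provide an $s_0$ such that
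\[
E_{P_n}\hat\theta^{(B)}(g_s)\ge\lo^{(B)}(P_n)-\epsilon\qquad\text{for all }n\ge s\ge s_0.
\]
For each $s<s_0$, Lemma~\ref{lem:dual} provides a continuous $g_s$ that satisfies the same inequality with $n=s$. Once $b\ge s_0$, a set with $s_i<s_0$ has $n_i=s_i$. The inequality therefore applies to every set in the study.

The $g_s$ are uniformly bounded. Moreover,
\[
\sup_s\sup_O|g_s([O])-g_s(O)|\to0\qquad(b\to\infty).
\]
For the finitely many $s<s_0$ this follows from uniform continuity on a compact space. For $s\ge s_0$ it follows from \eqref{eq:lip}.

For $b\ge B$, put
\[
g'_s=g_s+(1+\Gamma)\frac1s\sum_k|Y_k^{(b)}-Y_k^{(B)}|.
\]
By \eqref{eq:dom}, this is a $b$-allowance. It is bounded by $b^2$ for large $N$, so its restriction to rounded data is feasible in \eqref{eq:LP}. Rounding the data changes $g'_s$ by $o(1)$ uniformly. Thus $\hat\theta^{(b)}(\hat g)\ge\hat\theta^{(b)}(g')-o(1)$ for all data. Since $\lambda_{n,s}\le2$,
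\[
E\hat\theta^{(b)}(g')\ge E\hat\theta^{(B)}(g)-(3+2\Gamma)m_2/B\ge\lo_N-2\epsilon,
\]
where the last step uses \eqref{eq:clip}. The two terms subtracted in \eqref{eq:L} tend to zero, because $b\to\infty$ and $D=N^{o(1)}$. As $\epsilon$ was arbitrary,
\begin{equation}\label{eq:low}
\liminf_N\,(EL_N-\lo_N)\ge0.
\end{equation}

Now generate the sets independently from compatible populations with $E\tilde\theta_i\le\lo(P_{n_i})+1/N$. The law of the data is unchanged. By \eqref{eq:dom}, the mean square score of these populations satisfies $E\cM\le\Gamma m_2$. Hence $E|\tilde\theta_N-\tilde\theta_N^{(b)}|\to0$. Apply \eqref{eq:union} conditionally on the populations and integrate over $t$. This gives $E(L_N-\tilde\theta_N)_+\to0$. By \eqref{eq:low},
\[
E|L_N-\tilde\theta_N|=2E(L_N-\tilde\theta_N)_+-E(L_N-\tilde\theta_N)\to0.
\]
In particular, $EL_N-\lo_N\to0$.

For any other limit $L'_N$,
\[
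P(L_N'>L_N+\epsilon)\le P(L'_N>\tilde\theta_N)+P(\tilde\theta_N>L_N+\epsilon).
\]
The last term tends to zero. The first term on the right has limit superior at most $\alpha$, because $\cM$ is bounded in probability. Finally, $\operatorname{var}\tilde\theta_N\le\Gamma m_2\max_in_i/N$, which gives the last claim. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

\paragraph{Part (a).}
By concavity, $\sum_i(n_i/N)n_i^{-1/3}\le(I/N)^{1/3}$. Coverage follows from Theorem~\ref{thm:formula}(b) and Markov's inequality. The error bound follows from \eqref{eq:plug}, the inequality $\rho_t\le At$, and Theorem~\ref{thm:formula}(a).

\paragraph{Part (b): the design.}
Choose $\eta\in(0,1)$ with $1/(3-\eta)<a$. For an integer $M\to\infty$, let
\[
\delta=1/M,\qquad L_0=\lfloor M^{2-\eta}\rfloor,\qquad n=2ML_0.
\]
Then $n^{-a}=o(\delta)$ and $n^{-1/2}\log n=o(\delta)$.

In each set, half the doses equal $0$ and have observed outcome $0$. The other half are distinct points of $[1-1/n,1]$, divided into $M$ consecutive groups of size $L_0$. In group $r$, the outcomes are independent Bernoulli variables with mean $p_r=1/2+\delta v_r$, where $v_r\in[-1,1]$. With cutoff $1/2$, the scores are the outcomes at high doses and their negatives at low doses. The variation is at most $1+2M\delta=3$.

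\paragraph{The value of $K$.}
By \eqref{eq:lip}, moving the high doses to $1$ changes $K$ by $O(1/n)$. At a high dose we then have $w_k=(1+d\beta_0/d\beta_1)/2$. Under $\beta_1$, the quantile function of $d\beta_0/d\beta_1$ is $\varphi/\int_0^1\varphi$, where $\varphi$ is the quantile function of $e^{\gamma(1-U)}$. As $\beta$ varies, $\varphi$ ranges over all nondecreasing functions from $[0,1]$ to $[1,\Gamma]$, up to null sets. Thus, with $\bar p=\ave_rp_r$,
\[
4K=\bar p+\inf_\varphi\frac{\ave_r\int_0^{p_r}\varphi}{\int_0^1\varphi}+O(1/n).
\]
Each $\varphi$ is a mixture of the functions $1+(\Gamma-1)\mathbf 1_{(q,1]}$. The infimum of this ratio of linear functionals is therefore
\[
\min_{q\in[0,1]}\frac{\bar p+(\Gamma-1)\ave_r(p_r-q)_+}{\Gamma-(\Gamma-1)q}.
\]
The ratio decreases for $q\le1/2-\delta$ and increases for $q\ge1/2+\delta$. Put $q=1/2+\delta t$ with $|t|\le1$ and expand. Uniformly in the $v_r$,
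\[
K=c_0+\delta\Big\{c_1\int v\,d\hat\nu+c_2\mathcal T(\hat\nu)\Big\}+o(\delta),\qquad
\mathcal T(\nu)=\min_{|t|\le1}\Big\{\int(v-t)_+d\nu+\frac t{\Gamma+1}\Big\}.
\]
Here $\hat\nu$ is the empirical law of the $v_r$, the constants depend only on $\Gamma$, and $c_2=(\Gamma-1)/\{2(\Gamma+1)\}>0$.

\paragraph{Two priors.}
Let $\nu_0$ be uniform on $[-1,1]$. The minimum in $\mathcal T(\nu_0)$ is attained at $t_0=(\Gamma-1)/(\Gamma+1)$. Fix an integer $d$ with $\eta(d+1)/2>3\kappa+1$. Let $\psi$ be the residual of $(v-t_0)_+$ after projection in $L^2(\nu_0)$ onto polynomials of degree at most $d$. It is bounded and nonzero.

For small $c>0$, the measure $\nu_1=(1-c\psi)\nu_0$ is a probability measure with the same first $d$ moments as $\nu_0$. Evaluating at $t_0$ shows that $\mathcal T(\nu_1)<\mathcal T(\nu_0)$. Under prior $j\in\{0,1\}$, draw the $v_r$ in all sets independently from $\nu_j$. Let $\bar K$ be the average of $K$ over sets. Since $\mathcal T$ is Lipschitz for $W$, we have $(\bar K-c_0)/\delta\to k_j$ in probability, for constants $k_1<k_0$.

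Code the outcomes of one group as signs $\varepsilon_k=\pm1$. Their density with respect to fair coins is $\prod_k(1+2\delta v\varepsilon_k)$. Expand the product, and use the matched moments and the orthogonality of products of distinct signs. The two mixture densities have squared $L^2$ distance at most
\[
4\sum_{j>d}\binom{L_0}{j}(4\delta^2)^j=O(M^{-\eta(d+1)}).
\]
The total variation distance between the two laws of all the data is thus $O(IM^{1-\eta(d+1)/2})=o(1)$.

\paragraph{Conclusion.}
Put $\epsilon=(k_0-k_1)/3$. Under prior $1$, the construction leading to \eqref{eq:constr} gives compatible populations with $\tilde\theta_N\le\bar K+o_P(\delta)$. Coverage of $L$ then implies that $L\le c_0+\delta(k_1+\epsilon)$ with probability at least $1-\alpha-o(1)$. By the total variation bound, the same holds under prior $0$.

Under prior $0$, Theorem~\ref{thm:formula}(a) gives $\lo_N\ge c_0+\delta(k_0-\epsilon)$ with probability tending to one. Some law in the support of that prior therefore has $P(L\le\lo_N-\epsilon\delta)\ge1-\alpha-o(1)$. Since $n^{-a}=o(\delta)$, this proves (b). \qed

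\subsection{Proof of Proposition~\ref{prop}}

(a) The mean of \eqref{eq:ZH} is strictly decreasing in $\theta_0$, and the standard error tends to zero. So the threshold $-t_q$ is the root of this mean. Since $EV=0$, it solves $t_q=(\Lambda-1)E(V+t_q)_-$. This gives $0\le t_q\le(\Lambda-1)EV_-=O(q)$. Two or more outcomes equal one with probability $O(q^2)$, so $E(V+t_q)_-=\bar aq+O(q^2)$. This proves the expansion of $t_q$.

For \eqref{eq:closed}, use $\Gamma_{kl}\le\Gamma$ and $(Y_k+Y_l)_\pm\le(Y_k)_\pm+(Y_l)_\pm$. Since $\sum_k(a_k)_+=\sum_k(a_k)_-=n\bar a$, the mean correction is at most $(\Gamma-\Gamma^{-1})\bar aq$. The bound on $\lo(P)$ follows from Theorem~\ref{thm:valid}.

(b) Let $m=n/2$, and let $X$ be the number of subjects with $u=1$ who receive dose $1$. Then $V=2X/m-1$ and $P(X=t)\propto\binom mt^2\Gamma^t$. For a small constant $c>0$, large $m$, and $t\le(1/2+2c)m$,
\[
\frac{P(X=t+1)}{P(X=t)}=\Gamma\Big(\frac{m-t}{t+1}\Big)^2\ge\Gamma^{1/2}.
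\]
Hence $P(V\le2c)\le\Gamma^{-\lfloor cm\rfloor/2}$. Since $n/\log I\to\infty$, all the $V_i$ lie in $[2c,1]$ with probability tending to one. On this event, \eqref{eq:ZH} with $\theta_0=0$ equals $V_i$, and the weights are equal across sets. The studentized statistic is then at least $2c\sqrt{I-1}$, which tends to infinity. \qed

\end{document}
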